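# Long paths and cycles in subexponential FPT time for graphs with sublinear separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Long Path and Long Cycle parameterized by the number $k$ of vertices sought. We show that both can be solved deterministically in time $2^{\tilde O(k^{\delta})}n^{O(1)}$ on every hereditary class with balanced separators of size $O(n^\delta)$, where $0<\delta<1$. This covers all classes of polynomial expansion, including pseudo-disk graphs of bounded ply and $K_{t,t}$-free string graphs. The main step is to prove that every graph with a cycle has an induced subgraph whose order is almost linear in the length of a longest cycle, and which retains the treewidth up to a polylogarithmic factor. We also obtain a robust subexponential FPT algorithm for Long Cycle on intersection graphs of similarly sized fat objects, which Marin, Raymond and Watrigant left open.

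## 1 Introduction

**Context.** Given a graph $G$ and an integer $k$, Long Path asks whether $G$ has a path on at least $k$ vertices, and Long Cycle asks the same for a cycle. Both problems can be solved in time $2^{O(k)}n^{O(1)}$ [8]. We are interested in the classes where they admit *subexponential FPT algorithms*, by which we mean a running time $2^{O(k^{1-\varepsilon})}n^{O(1)}$ with $\varepsilon>0$.

For $k=n$, small separators suffice. In a hereditary class with balanced separators of size $O(n^\delta)$, Hamiltonicity can be decided in time $2^{\tilde O(n^\delta)}$ by dynamic programming. It is natural to ask whether the same hypothesis suffices with $k$ in place of $n$.

All the positive answers we know of use more structure. Bidimensionality handles classes excluding a minor [10, 11], and it has been adapted to unit disk graphs [16]. Randomized pattern covering handles apex-minor-free graphs [15] and, for Long Path, graphs of polynomial growth [27]. Marin, Raymond and Watrigant [26] solved Long Path in randomized time $2^{O(k^{1-1/d}\log^2k)}n^{O(1)}$ on intersection graphs of similarly sized fat objects in $\mathbb R^d$. Their algorithm is *robust*, meaning that it needs no geometric representation. They left open the existence of a robust subexponential FPT algorithm for Long Cycle.

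The argument by grid minors already fails on disk graphs of ply three (see [2] for such examples). Take $r$ disjoint disks, each crossed by the same $r$ disjoint chains of small disks. The graph has treewidth at least $r$. Deleting $r$ vertices leaves a forest, so its grid minors have only $O(r)$ vertices. For vertex-deletion problems this obstacle has been overcome, most recently on all classes excluding an induced minor [25]. However, Long Path offers no small deletion set to work with.

**Contribution and techniques.** We answer both questions positively (Theorems 3 and 5). To our knowledge, no subexponential FPT algorithm for either problem was known on general classes of polynomial expansion, or on $K_{t,t}$-free string graphs.

Our approach resembles the strategy of Berthe, Bougeret, Gonçalves and Raymond [1] for Feedback Vertex Set on pseudo-disk graphs. They use no grid minor. Once the ply is at most $p$, they shrink the instance to $O(p^4k)$ vertices and let a separator theorem bound its treewidth.

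This cannot be done verbatim for our problems, which have no polynomial kernel even on planar graphs, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$ [4]. But the small graph does not need to preserve the answer. It only needs to preserve the treewidth. We prove that a graph with no cycle on $k$ or more vertices has an induced subgraph on $O(k\log k)$ vertices with almost the same treewidth (Lemma 1). The separator theorem can then be applied to this subgraph.

The proof uses the path-of-sets systems of Chekuri and Chuzhoy [6]. We show that any family of disjoint paths with suitable ends in the first cluster of such a system lies on one cycle. Hence all these families are small. A logarithmic number of them, chosen by the cut-matching game [21, 20], already has large treewidth.

Path-of-sets systems and the cut-matching game were combined before to build treewidth sparsifiers [7]. Those are topological minors, and their models in $G$ can be arbitrarily large. What is new here is the bound on the model in terms of a longest cycle.

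**Organization of the paper.** Section 2 collects definitions and known results. Section 3 derives the main theorem from Lemma 1, which is proved in Section 4. Section 5 shows that our treewidth bound needs a polylogarithmic factor. Section 6 deals with fat objects, and Section 7 lists open questions.

## 2 Preliminaries

### 2.1 Basics

Graphs are finite, simple and undirected, and disjoint paths are vertex-disjoint. Logarithms are in base two, and $\tilde O(f)$ stands for $f\cdot\log^{O(1)}f$. The *circumference* $\mathrm{circ}(G)$ is the number of vertices of a longest cycle of $G$, or $0$ if there is none. It does not increase when taking minors.

A *balanced separator* of an $n$-vertex graph is a set whose removal leaves components with at most $2n/3$ vertices each. We write
$$s_G(N)=\max\{\mathrm{tw}(G[X]) : X\subseteq V(G),\ |X|\le N\}.$$

**Theorem 1.** *The following hold for every graph $G$.*

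1. *[3] If $G$ has a cycle, then $\mathrm{tw}(G)<\mathrm{circ}(G)$.*
2. *[8] If $\mathrm{tw}(G)<\sigma$ and $W\subseteq V(G)$, then $V(G)$ has a partition $(V_1,Z,V_2)$ such that $|Z|\le\sigma$, no edge joins $V_1$ to $V_2$, and $|V_i\cap W|\le 2|W|/3$ for $i=1,2$.*
3. *[13] If every subgraph of $G$ has a balanced separator of size at most $a$, with $a\ge1$, then $\mathrm{tw}(G)=O(a)$.*
4. *[22] Given $w$, in time $2^{O(w)}n^{O(1)}$ one can find a tree decomposition of width at most $2w+1$ or conclude that $\mathrm{tw}(G)>w$.*

### 2.2 Graph classes

A hereditary class has *strongly sublinear separators* if, for some $\delta<1$, its $n$-vertex graphs have balanced separators of size $O(n^\delta)$. These are exactly the hereditary classes of polynomial expansion [12]. By Theorem 1(3), their graphs satisfy $s_G(N)=O(N^\delta)$.

The *ply* of a family of sets is the largest number of them that share a point. We will use the following bounds, the last three of which go through Theorem 1(3).

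- Pseudo-disk graphs of ply $p$ satisfy $s_G(N)=O(\sqrt{pN})$ [1].
- For fixed $d\ge2$, intersection graphs of balls of arbitrary radii in $\mathbb R^d$ with ply $p$ satisfy $s_G(N)=O(p^{1/d}N^{1-1/d})$ [28].
- Graphs with $m$ edges that exclude a fixed induced minor have balanced separators of size $O(\sqrt m)$ [23]. If they are $D$-degenerate, then $s_G(N)=O(\sqrt{DN})$.
- String graphs exclude a fixed induced minor, and those with no $K_{t,t}$ subgraph are $\tilde O(t)$-degenerate [18]. Hence the latter satisfy $s_G(N)=\tilde O(\sqrt{tN})$.

### 2.3 Path-of-sets systems

Let $Y$ and $Y'$ be disjoint vertex sets of equal size. A *$Y$–$Y'$ linkage* is a family of $|Y|$ disjoint paths, each with one end in $Y$ and the other in $Y'$. A set $A$ is *well-linked* if there is a linkage between any two disjoint subsets of $A$ of equal size. Disjoint sets $A$ and $B$ are *linked* if there is a linkage between any $Y\subseteq A$ and $Y'\subseteq B$ of equal size.

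**Definition 1.** A *strong path-of-sets system* of width $h$ and length $\ell$ in $G$ consists of the following.

- Disjoint vertex sets $S_1,\dots,S_\ell$, called *clusters*, each inducing a connected graph.
- For each $i$, disjoint sets $A_i,B_i\subseteq S_i$ of size $h$. In $G[S_i]$, each of them is well-linked and the two are linked.
- For each $i<\ell$, a $B_i$–$A_{i+1}$ linkage $\mathcal P_i$. The paths of all these linkages are pairwise disjoint and have no internal vertex in a cluster.

**Theorem 2 (Chekuri and Chuzhoy [6]).** *There is a constant $c_0$ such that, for all integers $h,\ell\ge3$, every graph of treewidth $w\ge2$ with $w\ge h(\ell\log w)^{c_0}$ contains a strong path-of-sets system of width $h$ and length $\ell$.*

## 3 Finding long paths and cycles

Our main result is the following. We assume throughout that $k\ge3$.

**Theorem 3.** *There are a constant $c$ and a deterministic algorithm that solves Long Path and Long Cycle on any $n$-vertex graph $G$ in time*
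$$2^{(s_G(ck\log k)+1)\log^{O(1)}k}\cdot n^{O(1)}.$$
*In particular, it runs in time $2^{\tilde O(k^\delta)}n^{O(1)}$ on every hereditary class with balanced separators of size $O(n^\delta)$, where $0<\delta<1$.*

The algorithm needs no representation of $G$ and no knowledge of $s_G$. Its analysis rests on the next lemma, which plays the role of the kernel in [1]. We prove it in Section 4.

**Lemma 1.** *There is a constant $c$ such that every graph $G$ of treewidth $w\ge2$ has a vertex set $X$ with*
$$|X|\le c\cdot\mathrm{circ}(G)\cdot\log w\qquad\text{and}\qquad \mathrm{tw}(G[X])\ge\frac{w}{c\log^c w}.$$

**Corollary 1.** *If $\mathrm{circ}(G)<k$, then $\mathrm{tw}(G)\le 1+c\log^c k\cdot s_G(ck\log k)$.*

*Proof.* We may assume that $w=\mathrm{tw}(G)\ge2$. Then $w<k$ by Theorem 1(1). The set $X$ of Lemma 1 has at most $ck\log k$ vertices, and $w\le c\log^ck\cdot\mathrm{tw}(G[X])$. ∎

Thus, in a hereditary class with strongly sublinear separators, graphs of circumference less than $k$ have treewidth $O(k^{1-\varepsilon})$ for some $\varepsilon>0$. The converse also holds, by taking $k=n+1$. So Corollary 1 identifies exactly the hereditary classes with such a bound.

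*Proof (of Theorem 3).* Order the vertices arbitrarily, and let $G_i$ be the subgraph induced by the first $i$ of them. For $i=1,2,\dots,n$, compute a tree decomposition of $G_i$ of width $O(\mathrm{tw}(G_i))$, by applying Theorem 1(4) with increasing values of $w$. Then find a longest path, or a longest cycle, of $G_i$. On a decomposition of width $w$, standard dynamic programming does this in time $2^{O(w\log(w+2))}n^{O(1)}$ [8]. Stop as soon as a solution with at least $k$ vertices is found. If this never happens, answer no.

The algorithm is clearly correct. If it reaches $G_i$, then $G_{i-1}$ has no solution, so for both problems $\mathrm{circ}(G_{i-1})<k$. We have $s_{G_{i-1}}\le s_G$, and adding a vertex increases the treewidth by at most one. Theorem 1(1) and Corollary 1 therefore give
$$\mathrm{tw}(G_i)\le\min\{k,\ 2+c\log^ck\cdot s_G(ck\log k)\}.$$
The running time follows. ∎

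## 4 Proof of Lemma 1

We first show how one cluster can be used to merge a constant fraction of a family of paths. Iterating, we put the whole family on a cycle, which bounds its number of vertices. We then select a few such families whose union has large treewidth.

### 4.1 Merging paths in a cluster

As in proofs of the grid minor theorem [24, 6], we route disjoint paths across the cluster and look for connections between them. We must take care that no path of the family is discarded or closed into a cycle.

**Claim 1.** *Let $S$ be a cluster of a strong path-of-sets system, with sets $A$ and $B$. Let $P_1,\dots,P_m$ be disjoint paths of $G$, with $m\ge2$, each having two distinct ends in $A$ and no other vertex in $S$. Then $P_1\cup\dots\cup P_m\cup G[S]$ contains a family of at most $47m/48$ disjoint paths, each with two distinct ends in $B$, such that every $P_j$ is a subpath of one of them.*

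*Proof.* Since $A$ and $B$ are linked, $G[S]$ contains $2m$ disjoint paths from the ends of $P_1,\dots,P_m$ to $B$. We call them *rails* and orient them towards $B$. Each $P_j$ has two rails, one starting at each of its ends. Let $Z_j$ be the set of vertices of these two rails. The sets $Z_j$ are pairwise disjoint.

Choose an end $a_j$ of each $P_j$, and let $r=\lfloor m/2\rfloor\ge m/3$. As $A$ is well-linked, $G[S]$ contains a linkage $L_1,\dots,L_r$ from $\{a_1,\dots,a_r\}$ to $\{a_{r+1},\dots,a_{2r}\}$, where $L_j$ starts at $a_j$.

The path $L_j$ starts in $Z_j$ and ends in another of the sets $Z_i$. Let $y_j$ be its first vertex in $\bigcup_{i\ne j}Z_i$, and let $x_j$ be its last vertex in $Z_j$ before $y_j$. Denote by $C_j$ the subpath of $L_j$ from $x_j$ to $y_j$. The paths $C_1,\dots,C_r$ are pairwise disjoint, and none has an internal vertex on a rail.

We now give each $j\in\{1,\dots,m\}$ a role, independently at random. With probability $1/2$, the index $j$ is *passive*. Otherwise one of its two rails, chosen uniformly, is declared a *spine*. An index $j\le r$ is *good* if it is passive and $y_j$ lies on a spine. Since $y_j\notin Z_j$, this has probability $\frac12\cdot\frac14$. Fix an outcome with at least $r/8$ good indices.

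For a good index $j$, define its *tooth* $T_j$ as follows. It starts at an end of $P_j$, follows the rail containing $x_j$ up to $x_j$, and then follows $C_j$ to $y_j$. The rails of passive indices are not spines. Hence the teeth are pairwise disjoint, and $T_j$ meets the spines only at $y_j$.

Consider a spine $R$, which is a rail of some $P_i$, and suppose that $q\ge1$ teeth end on it. List them as $T_{j_1},\dots,T_{j_q}$, in the order of their ends along $R$. We perform the following merges.

- We join $P_i$ to $P_{j_1}$, using the initial segment of $R$ up to $y_{j_1}$ and the tooth $T_{j_1}$.
- For each $b\ge1$ with $2b+1\le q$, we join $P_{j_{2b}}$ to $P_{j_{2b+1}}$, using their two teeth and the segment of $R$ between $y_{j_{2b}}$ and $y_{j_{2b+1}}$.

These are $\lceil q/2\rceil$ merges, and they use disjoint segments of $R$. Doing this for all spines gives at least $r/16\ge m/48$ merges, along pairwise disjoint paths of $G[S]$.

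Every $P_j$ takes part in at most one merge, because a passive index has at most one tooth and any other index has one spine. Hence no cycle is created, and at most $47m/48$ paths remain.

Finally, a rail meets a joining path only if its first vertex is an end used in a merge. We can therefore extend every remaining end along its entire rail to $B$. ∎

### 4.2 Putting a linkage on a cycle

**Claim 2.** *Consider a strong path-of-sets system of width $h\ge3$ and length $\ell\ge48\lceil\log h\rceil+2$ in $G$. Let $Y,Y'\subseteq B_1$ be disjoint nonempty sets of equal size. Then every $Y$–$Y'$ linkage in $G[S_1]$ is contained in a cycle of $G$. In particular, it has at most $\mathrm{circ}(G)$ vertices in total.*

*Proof.* At step $i$ we have a family of disjoint paths whose union contains the given linkage. Each path has two distinct ends in $B_i$, and uses only vertices of $S_1,\dots,S_i$ and of $\mathcal P_1,\dots,\mathcal P_{i-1}$. At step $1$, the family is the linkage itself.

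Extend all the ends along $\mathcal P_i$. The paths remain disjoint, and they meet $S_{i+1}$ exactly in their ends, which belong to $A_{i+1}$. If there is only one path, close it into a cycle through the connected graph $G[S_{i+1}]$. Otherwise, Claim 1 gives the family for step $i+1$.

We start with at most $h/2$ paths, and $(47/48)^{48}<1/2$. So Claim 1 is applied at most $48\lceil\log h\rceil$ times, and a cluster remains for closing the cycle. ∎

### 4.3 Few linkages retain the treewidth

The next claim is a version of the cut-matching game of Khandekar, Rao and Vazirani [21], with the entropy analysis of [20]. We include the proof, as we need it for vertex separators.

**Claim 3.** *Let $H$ be a graph and let $W\subseteq V(H)$ have size $h$, where $3\le h\le K$. Suppose that any two disjoint subsets of $W$ of equal size are joined by a linkage with at most $K$ vertices in total. Let $\tau=\lceil9\log h\rceil$ and $\sigma=\lfloor h/(64\tau)\rfloor$. Then some set $X$ of at most $\tau K$ vertices satisfies $\mathrm{tw}(H[X])\ge\sigma$.*

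*Proof.* We choose linkages one at a time. Let $X_t$ consist of $W$ and the vertices of the first $t$ linkages, so that $|X_t|\le(t+1)K$.

We also maintain a probability distribution $\mu_u$ on $W$ for each $u\in W$. Initially $\mu_u$ is concentrated on $u$. When a linkage is chosen, we consider each of its paths, with ends $u$ and $v$ say, and replace both $\mu_u$ and $\mu_v$ by $(\mu_u+\mu_v)/2$. Let $\Phi$ be the sum of the Shannon entropies of the distributions $\mu_u$. Initially $\Phi=0$, and at all times $\Phi\le h\log h$.

Suppose that $t<\tau$ and $\mathrm{tw}(H[X_t])<\sigma$. We show that the next linkage can be chosen so that $\Phi$ increases by more than $h/9$. This cannot happen $\tau$ times. Hence one of $X_0,\dots,X_{\tau-1}$ is the desired set.

Apply Theorem 1(2) to $H[X_t]$ and $W$, obtaining $(V_1,Z,V_2)$. Set $W_1=W\cap V_1$ and $W_2=W\setminus V_1$. Both sets have size at least $h/3-\sigma\ge h/4$. Every path of $H[X_t]$ from $W_1$ to $W_2$ meets $Z$. Thus each earlier linkage has at most $\sigma$ paths with one end in each set.

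Define the *leak* of $u$ as the mass that $\mu_u$ gives to whichever of $W_1,W_2$ does not contain $u$. Let us follow the sum of the leaks through the first $t$ rounds, for this fixed partition.

- Initially the sum is zero.
- Averaging two vertices on the same side leaves it unchanged.
- After averaging two vertices on opposite sides, their leaks add up to $1$. So the sum increases by at most $1$.

The current sum is therefore at most $t\sigma\le h/64$, and at most $h/8$ vertices have leak greater than $1/8$. Choose $Y\subseteq W_1$ and $Y'\subseteq W_2$, each consisting of $\lceil h/8\rceil$ vertices of leak at most $1/8$. The next linkage is a $Y$–$Y'$ linkage with at most $K$ vertices.

Let $u\in Y$ and $v\in Y'$ be the ends of one of its paths. Draw $b$ uniformly from $\{u,v\}$, and then draw $z$ from $\mu_b$. Averaging $\mu_u$ and $\mu_v$ increases $\Phi$ by twice the mutual information of $b$ and $z$.

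The side containing $z$ predicts $b$ with error probability at most $1/8$. The binary entropy of $1/8$ is less than $0.55$, so by Fano's inequality the mutual information exceeds $0.45$. Summing over the paths, $\Phi$ increases by more than $0.9\cdot h/8>h/9$. ∎

### 4.4 The small subgraph

Let $G$ have treewidth $w\ge2$. If $w$ is bounded by a constant, the two ends of an edge form a suitable set $X$, provided $c$ is large enough. So assume that $w$ is large, and set
$$\ell=48\lceil\log w\rceil+2,\qquad h=\left\lfloor \frac{w}{(\ell\log w)^{c_0}}\right\rfloor\ge3 .$$
Theorem 2 gives a strong path-of-sets system of width $h$ and length $\ell$.

The set $B_1$ is well-linked in $G[S_1]$. By Claim 2, every linkage in $G[S_1]$ between disjoint subsets of $B_1$ has at most $\mathrm{circ}(G)$ vertices. Moreover, $h\le w<\mathrm{circ}(G)$ by Theorem 1(1).

We can thus apply Claim 3 with $H=G[S_1]$, $W=B_1$ and $K=\mathrm{circ}(G)$. It gives a set $X$ of $O(\mathrm{circ}(G)\log w)$ vertices with
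$$\mathrm{tw}(G[X])=\Omega(h/\log h)=\Omega\big(w/\log^{2c_0+1}w\big).$$
Lemma 1 follows. ∎

## 5 A polylogarithmic factor is necessary

If $s_G(N)=O(N^\delta)$, Corollary 1 bounds the treewidth by $\tilde O(\mathrm{circ}(G)^\delta)$. For planar graphs, where $\delta=1/2$, grid minors give this bound with no logarithmic factor. We show that this is impossible in general.

**Theorem 4.** *For every $\delta\in(0,1)$, there is a family of graphs $G$ of unbounded circumference $k$ such that $s_G(N)=O(N^\delta)$ and $\mathrm{tw}(G)=\Omega(k^\delta\log^{\delta/4}k)$. The constants depend only on $\delta$.*

*Proof.* Let $d$ be large and let $Q$ be the $d$-dimensional hypercube, which has $q=2^d$ vertices. It is Hamiltonian and has treewidth $\Theta(q/\sqrt d)$ [5]. Let $L$ be the least integer such that
$$(qLd^{1/4})^\delta\ge q/\sqrt d .$$
Then $L=2^{\Theta(d)}$, and the two sides are within a constant factor of each other.

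Obtain $G$ by subdividing every edge of $Q$ exactly $L$ times. Its circumference is $k=q(L+1)$, so $\log k=\Theta(d)$. Its treewidth is $\Theta(q/\sqrt d)=\Theta(k^\delta d^{\delta/4})$.

Now consider an induced subgraph of $G$ on $N$ vertices. Let $Q'$ consist of the edges of $Q$ whose subdivided paths lie entirely in it, and let $m$ be their number. Then $N\ge mL$, and the subgraph has treewidth at most $\max\{2,\mathrm{tw}(Q')\}$.

Put $\rho=m/(qd^{1/4})$, so that $N^\delta\ge\rho^\delta q/\sqrt d$. It suffices to prove that $\mathrm{tw}(Q')=O(\rho^\delta q/\sqrt d)$. Let $b=3/(4(1-\delta))$. There are three cases.

- If $\rho\ge1$, we use $\mathrm{tw}(Q')\le\mathrm{tw}(Q)$.
- If $\rho\le d^{-b}$, then $\mathrm{tw}(Q')\le m=\rho qd^{1/4}\le\rho^\delta q/\sqrt d$.
- Otherwise, let $t=\lceil(b+1)\log d\rceil$ and consider the $t$ directions used least often by $Q'$. They contain at most $mt/d$ of its edges. After deleting one end of each such edge, every component lies in a subcube with $q/2^t\le\rho q/d$ vertices. Hence $\mathrm{tw}(Q')\le mt/d+\rho q/d=O(\rho q/\sqrt d)$, which suffices since $\rho<1$. ∎

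## 6 A robust algorithm for similarly sized fat objects

Fix $d\ge2$ and $\beta\ge1$. We call a family of subsets of $\mathbb R^d$ *similarly sized and fat* if each member contains a ball of radius $1$ and is contained in a ball of radius $\beta$. Their intersection graphs may have large cliques, so Theorem 3 does not directly give a subexponential bound. We apply Corollary 1 to a sparse quotient instead.

**Theorem 5.** *On intersection graphs of similarly sized fat objects in $\mathbb R^d$, Long Cycle can be solved deterministically in time $2^{\tilde O(k^{1-1/d})}n^{O(1)}$, without a representation.*

We use the partition of de Berg et al. [9]. Compute a maximal independent set $I$ of $G$, and assign every other vertex to one of its neighbors in $I$. This partitions $V(G)$ into connected *parts*. Let $Q$ be the minor obtained by contracting each part.

**Claim 4.** *There are constants $\kappa\ge2$ and $\Delta$, depending only on $d$ and $\beta$, such that each part can be partitioned into at most $\kappa$ cliques and $Q$ has maximum degree at most $\Delta$. Moreover, $s_Q(N)=O(N^{1-1/d})$.*

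*Proof.* Let $c_v$ be the center of a unit ball contained in the object of $v$. Adjacent vertices have centers at distance at most $4\beta$. Hence the centers in one part can be covered by a constant number of sets of diameter less than $2$, and each such set gives a clique.

The centers of the vertices of $I$ are at pairwise distance at least $2$. Those belonging to adjacent parts are at distance at most $12\beta$. So $Q$ is a subgraph of the intersection graph of the balls of radius $6\beta$ around these centers. This family has bounded degree and bounded ply, and the bound for balls in Section 2.2 applies. ∎

For the analysis, fix such a partition of each part into cliques, which we call *cells*. The algorithm does not know the cells. Let $\gamma=\kappa^2(\Delta+1)(\kappa+1)$.

**Definition 2.** A *sketch* consists of a cycle $C$ with at most $\gamma$ vertices in each part, together with disjoint subpaths of $C$ called *hubs*. Each hub has $\kappa+1$ vertices and lies within one part. A vertex is *counted* if it lies on $C$, or if it lies in the same part as some hub and is adjacent to all the vertices of that hub. The *value* of the sketch is the number of counted vertices.

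The exchange argument in the next proof is standard [19, 9]. Related results for graphs of bounded independence number appear in [14].

**Claim 5.** *If $G$ has a cycle, then the maximum value of a sketch is $\mathrm{circ}(G)$.*

*Proof.* Consider a sketch, and assign each counted vertex outside $C$ to one hub that causes it to be counted. The vertices assigned to a hub can be partitioned into at most $\kappa$ paths. Indeed, start with single vertices. While there are more than $\kappa$ paths, two of them have ends in a common cell and can be joined.

Insert these paths into distinct edges of the hub, which has $\kappa$ edges. Doing this for every hub gives a cycle through all the counted vertices. So the value is at most $\mathrm{circ}(G)$.

Conversely, take a longest cycle with the fewest edges between distinct cells, and orient it. Suppose that it has two arcs $uv$ and $u'v'$ from a cell $K$ to a different cell $K'$. Replacing them by $uu'$ and $vv'$ gives a cycle on the same vertices with fewer such edges, a contradiction. So there is at most one arc for each ordered pair of distinct cells.

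Split the cycle into maximal subpaths lying within cells, which we call *runs*. If the whole cycle lies in one cell, delete one edge and regard the rest as the only run. Each cell is adjacent to fewer than $\kappa(\Delta+1)$ other cells. Thus each part contains at most $\kappa^2(\Delta+1)$ runs.

Shorten every run with more than $\kappa+1$ vertices to exactly $\kappa+1$ vertices by skipping internal ones, and declare it a hub. This gives a sketch in which every skipped vertex is counted. ∎

*Proof (of Theorem 5).* If a part has at least $\kappa k$ vertices, then it contains a clique on $k$ vertices, and we answer yes.

If $G$ is a no-instance, then $\mathrm{circ}(Q)<k$, since $Q$ is a minor of $G$. By Corollary 1 and Claim 4, we then have $\mathrm{tw}(Q)\le w$ for a fixed function $w=\tilde O(k^{1-1/d})$. Apply Theorem 1(4) to $Q$ and $w$, and answer yes if it concludes that $\mathrm{tw}(Q)>w$.

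Otherwise we have a tree decomposition of $Q$ of width $O(w)$. We find a sketch of maximum value by the usual dynamic programming for cycles, introducing and forgetting whole parts. A state records the following.

- For each part in the bag: its at most $\gamma$ vertices on $C$, the edges of $C$ inside the part, and its hubs.
- For these $O(w)$ vertices: their degrees in the portion of $C$ built so far, and how its paths pair them up.
- Whether the cycle has already been closed.

The number of counted vertices in a part depends only on the data recorded for that part. We add it when the part is forgotten. As each part has $O(k)$ vertices, there are $k^{O(w)}$ states per bag. By Claim 5, we answer yes exactly when some sketch has value at least $k$. ∎

Table 1 gathers our results.

| Class | Problem | Exponent $E$ | Reference |
|---|---|---|---|
| Hereditary, separators of size $O(n^\delta)$ | Both | $k^{\delta}$ | Theorem 3 |
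| Pseudo-disk graphs of ply $p$ | Both | $\sqrt{pk}$ | Theorem 3 |
| $K_{t,t}$-free string graphs | Both | $\sqrt{tk}$ | Theorem 3 |
| $D$-degenerate, excluding a fixed induced minor | Both | $\sqrt{Dk}$ | Theorem 3 |
| Balls in $\mathbb R^d$ of ply $p$ | Both | $p^{1/d}k^{1-1/d}$ | Theorem 3 |
| Similarly sized fat objects in $\mathbb R^d$ | Long Cycle | $k^{1-1/d}$ | Theorem 5 |

**Table 1.** All algorithms are deterministic and robust, and run in time $2^{\tilde O(E)}n^{O(1)}$.

## 7 Discussion

We have shown that strongly sublinear separators alone yield subexponential FPT algorithms for Long Path and Long Cycle. Our optimality statements concern the treewidth bound, and we claim no lower bound on running times.

The power of the logarithm inherited from Theorem 2 is large. For minor-free graphs, and for unit disk graphs given with a representation, the known $2^{O(\sqrt k)}n^{O(1)}$ algorithms [11, 17] remain faster. Theorem 4 shows that some power is needed in Corollary 1, and it would be interesting to determine the right one. We do not know whether it can be avoided for pseudo-disk graphs of bounded ply.

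Our argument uses the fact that large treewidth forces a positive answer. It therefore says nothing about directed paths, or about cycles on exactly $k$ vertices. Do these problems admit subexponential FPT algorithms on all classes with strongly sublinear separators?
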